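\documentclass{amsart}
\usepackage{amsmath,amssymb,combelow}
\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{definition}[subsection]{Definition}
\def\BF{{\mathbb F}} \def\BP{{\mathbb P}} \def\BQ{{\mathbb Q}} \def\BZ{{\mathbb Z}}
\def\CA{{\mathcal A}} \def\CD{{\mathcal D}} \def\CE{{\mathcal E}} \def\CF{{\mathcal F}}
\def\CL{{\mathcal L}} \def\CM{{\mathcal M}} \def\CN{{\mathcal N}} \def\CO{{\mathcal O}}
\def\CU{{\mathcal U}} \def\CW{{\mathcal W}} \def\fS{{\mathfrak S}} \def\fZ{{\mathfrak Z}}
\def\Ar{{\CA^{(r)}}} \def\Br{{\mathcal B^{(r)}}} \def\one{{\boldsymbol 1}}
\def\tL{{\widetilde\Lambda}} \def\tG{{\widetilde\Gamma}} \def\tP{{\widetilde\Psi}}
\def\CT{\operatorname{CT}} \def\Sym{\operatorname{Sym}}

\begin{document}

\title{The symmetries of the universal sheaf}
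\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The universal sheaf on a moduli space $\CM$ of sheaves on a surface defines an operator $\Gamma$ from symmetric functions to $K(\CM)$. Negu\cb t showed that $\Gamma$ commutes with half of the elliptic Hall algebra. We determine its entire algebra of symmetries, which is strictly larger. We also prove, for every smooth projective surface, that the symmetries determine $\Gamma$ up to a class on the Picard variety.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $r\geq 1$. All varieties are complex, and all $K$--groups have rational coefficients. Write $\CM^f=\bigsqcup_d\CM^f_d$ for the moduli space of rank $r$ framed sheaves on the plane. It has an action of a torus $T$ with characters $q_1,q_2,u_1,\dots,u_r$. Let $\BF$ be the field they generate, and set $q=q_1q_2$. Evaluating symmetric functions on the fiber $\CU$ of the universal sheaf at the origin gives:
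$$
\Gamma:\Lambda=\BF[p_1,p_2,\dots]\longrightarrow\prod_d K_T(\CM^f_d)\otimes\BF,\qquad f\mapsto f[\CU]
$$
Up to rescaling and taking the adjoint, this is the operator of Carlsson, Nekrasov and Okounkov \cite{CNO}. In rank one it underlies the Garsia--Haiman--Tesler identity (see \cite{BCS} for another approach to higher rank).

The elliptic Hall algebra $\CA$ has generators $H_{n,m}$, or alternatively $P_{n,m}$, and central elements $C_1,C_2$. It acts on the source of $\Gamma$ by a representation $\Psi$. It acts on the target by a representation $\Phi$, which factors through:
$$
A=\CA/(C_1-q^r,\ C_2-1)
$$
Negu\cb t \cite[Theorem 1.1]{N} proved that $\Gamma$ commutes with the subalgebra:
$$
\Ar=\big\langle H_{n,m}\big\rangle_{m>-nr}
$$
meaning that $\Phi(a)\Gamma=\Gamma\Psi(a)$ for all $a\in\Ar$. He also proved that this characterizes $\Gamma$ up to a scalar. Our first result finds all the remaining symmetries. Put:
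\begin{equation}\label{eqn:g}
\kappa=\frac{(-1)^r}{\det\CU},\qquad G=H_{1,-r-1}-\frac{\kappa}{q}\,P_{0,-1}
\end{equation}
where $\det\CU=u_1\cdots u_r$. Both terms of $G$ lie outside the half-plane $m>-nr$. Let $\Br\supsetneq\Ar$ be the $\BF$--algebra generated by $\Ar$ and $G$, and let $B$ be its image in $A$.

\begin{theorem}\label{thm:plane}
The operator $\Gamma$ commutes with $\Br$. Conversely, if $b\in A$ and $\Phi(b)$ preserves the image of $\Gamma$, then $b\in B$. In particular, whenever $\Phi(b)\Gamma=\Gamma\Psi(a)$, there exists $g\in\Br$ such that $\Psi(a)=\Psi(g)$ and $\Phi(b)=\Phi(g)$.
\end{theorem}

Now let $S$ be a smooth projective surface with a polarization $\CO(1)$. Fix an algebraic class $c_1\in H^2(S,\BZ)$ and let $J=\operatorname{Pic}^{c_1}(S)$. Let $\CM=\bigsqcup_d\CM_d$ be the moduli space of slope stable sheaves with invariants $r$, $c_1$ and $c_2=d$. The global version of $\Gamma$ is:
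\begin{equation}\label{eqn:gamma s}
\Gamma_S:\bigoplus_{k\geq0}K_{\fS(k)}(S^k)\longrightarrow K(\CM),\qquad f\mapsto\pi_*\big(\CU_1\otimes\dots\otimes\CU_k\otimes f\big)^{\fS(k)}
\end{equation}
where $\pi:\CM\times S^k\to\CM$ is the projection and $\CU_i$ is the universal sheaf on the $i$--th factor. By \cite[Theorem 1.2]{N}, $\Gamma_S$ commutes with $\Ar$ under two hypotheses. The first is that $r$ is coprime to the degree of $c_1$ (Assumption A). The second is that $\omega_S$ is trivial or has negative degree (Assumption S). That theorem contains no uniqueness statement.

We drop both assumptions, by giving $\CM$ its derived structure and working on a $\mu_r$--gerbe which carries $\CU$. Here $q_1,q_2$ become the Chern roots of $\Omega^1_S$, and $\kappa$ becomes a class in $R=K(S\times J)$. The algebras $B\subset A$ have natural forms $B_S\subset A_S$ over $R$. These forms, and the notion of operator used in part (b), are defined in Section \ref{sec:surfaces}.

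\begin{theorem}\label{thm:surface}
For every polarized smooth projective surface $S$ and all $r,c_1$:
\begin{enumerate}
\item[(a)] $\Gamma_S$ commutes with $\Ar$. With coefficients in $R$, it also commutes with $G$.
\item[(b)] The operators which commute with $\Ar$ are precisely:
$$
{\det}^*(\eta)\cdot\Gamma_S,\qquad \eta\in K(J)
$$
and $\eta$ is determined by the operator. Thus $\Gamma_S$ is unique up to a scalar if $H^1(S,\CO_S)=0$.
\item[(c)] With coefficients in $R$, the operator $\Gamma_S$ is injective, and the elements of $A_S$ which preserve its image are precisely those of $B_S$.
\end{enumerate}
\end{theorem}

Part (a) uses the integral formulas of \cite{NW,N} and Jiang's derived Hecke correspondences \cite{J}. Related formulas in homology, valid for all surfaces, were found in \cite{MMSV}. The main new points are Theorem \ref{thm:plane} and parts (b) and (c).

Part (b) amounts to the uniqueness of a Whittaker vector, namely the virtual structure sheaf of $\CM$. On the plane, such statements are deduced from the fact that the module is generated by a vacuum vector (see \cite{N} and \cite[Proposition 9.4]{SV}). This argument is not available for a projective surface. We will instead pass from a sheaf to the subsheaf generated by $r+1$ twisted sections. The resulting sheaves are parametrized by an open subset of a vector bundle over $J$, as in the classical proof that moduli of bundles with fixed determinant on a curve are unirational.

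Under Assumptions A and S, the Hecke operators satisfy the relations of $\CA$ on all of $K(\CM)$ by \cite{NH}. In general, we prove these relations only on universal classes, which suffices for (a) and (c). Part (b) does not use the relations, and it does not assume that the operators take values in universal classes.

\section{The affine plane}

\subsection{}\label{sub:algebra}
Set $M_k=(1-q_1^k)(1-q_2^k)$ and $M=M_1$. We take the algebra $\CA$ of \cite{BS} over $\BF$, normalized as in \cite[Definition 2.7]{N}. Its generators $P_v$ are indexed by $v\in\BZ^2\setminus0$. For primitive $v$, one puts:
$$
\sum_{k\geq0}H_{kv}x^k=\exp\sum_{k\geq1}\frac{P_{kv}x^k}k,\qquad \sum_{k\geq0}Q_{kv}x^k=\exp\sum_{k\geq1}\frac{(1-q^{-k})P_{kv}x^k}k
$$
Only the shape of the relations will matter. If $v,v'$ are collinear, then $[P_v,P_{v'}]$ is a scalar in $A$. Suppose instead that $\det(v,v')>0$, that the triangle $0,v,v+v'$ has no interior lattice points, and that at least two of $v,v',v+v'$ are primitive. Then we have in $A$:
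\begin{equation}\label{eqn:relation}
[P_v,P_{v'}]=(\text{a power of }q)\cdot\frac{M_{\gcd(v)\gcd(v')}}{q^{-1}-1}\,Q_{v+v'}
\end{equation}

We call $n$ the \underline{degree} and $-m-nr$ the \underline{level} of the vector $(n,m)$. The algebra $A$ is graded by both. Order the vectors by argument, so that those of positive level come first. The PBW theorem and the $SL_2(\BZ)$ symmetry of \cite{BS} give the following facts.
\begin{itemize}
\item The ordered monomials in the $P_v$ form a basis of $A$.
\item Let $A_\ell$ be spanned by the ordered monomials of total level $\ell$ whose factors all have positive level. Then $A_\ell$ is also the span of all products of $\ell$ generators of level $1$.
\end{itemize}

\subsection{}
To accommodate the dual of $\CU$, enlarge $\Lambda$ to $\tL=\BF[p_k]_{k\in\BZ\setminus0}$. Extend $\Gamma$ to the ring homomorphism $\tG$ which sends $p_k$ to the Adams operation $\psi^k(\CU)$. Let:
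$$
t_k=M_k\frac{\partial}{\partial p_k},\qquad \tau(z)=\exp\sum_{k\neq0}t_kz^k,\qquad \zeta(x)=\frac{(1-q_1x)(1-q_2x)}{(1-x)(1-qx)}
$$
Let $g_+(z)$ denote the following pair of series, viewed as expansions at $\infty$ and at $0$:
$$
\exp\sum_{k>0}\frac{p_kz^{-k}}k\qquad\text{and}\qquad\kappa z^r\exp\sum_{k>0}\frac{p_{-k}z^k}k
$$
Under $\tG$, they become the two expansions of $\wedge^\bullet(-\CU/z)$. Put $g_-(z)=-q/g_+(qz)$. The symbol $\int$ will mean the constant term at $\infty$ minus the constant term at $0$.

For $k,n>0$, define $\tP(P_{0,k})=p_k$, $\tP(P_{0,-k})=-q^kp_{-k}$ and:
\begin{equation}\label{eqn:integral}
\tP(H_{\pm n,m})=\int\frac{\prod_{i=1}^nz_i^{d_i}g_\pm(z_i)}{\prod_{i<n}\big(1-\frac{qz_{i+1}}{z_i}\big)\prod_{i<j}\zeta\big(\frac{z_j}{z_i}\big)}\ \prod_{i=1}^n\tau(z_i)^{\mp1}
\end{equation}
where $d_i=\lfloor\frac{mi}n\rfloor-\lfloor\frac{m(i-1)}n\rfloor$. One integrates in the order $z_1,\dots,z_n$ for the sign $+$, and in the reverse order for the sign $-$.

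The operator $\Psi(H_{\pm n,m})$ on $\Lambda$ is obtained from \eqref{eqn:integral} by discarding the constant terms at $0$ and the $t_k$ with $k<0$. Moreover, $\Psi(P_{0,k})=p_k$ and $\Psi(P_{0,-k})=-kq^kt_k$ (see \cite[Theorem 2.10]{N}).

\begin{proposition}\label{prop:extend}
The map $\tG$ is injective, and $\tP$ extends to a representation of $A$ such that $\Phi(a)\tG=\tG\tP(a)$ for all $a$.
\end{proposition}

\begin{proof}
Consider the fixed point given by a partition $\lambda$ with at most $N$ rows and $r-1$ empty partitions. There $\psi^k(\CU)$ equals a term independent of $\lambda$ plus:
$$
u_1^k(1-q_2^k)\sum_{i=1}^N\big(q_1^{\lambda_i}q_2^{i-1}\big)^k
$$
The points $(q_1^{\lambda_i}q_2^{i-1})_i$ are Zariski dense in the $N$--dimensional torus. Any $N$ power sums with distinct non-zero exponents are algebraically independent on this torus. Since $N$ is arbitrary, $\tG$ is injective.

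For a generator $a$, the identity $\Phi(a)\tG f=\tG\tP(a)f$ is \cite[Theorem 2.18, Proposition 2.20]{N} when $f\in\Lambda$. Now fix a component $\CM^f_d$, and evaluate the two sides by localization and residues. They depend on $p_k=\sum x^k$ only through the jets of $x^k$, of bounded order, at finitely many non-zero points. These jets can be interpolated by a polynomial, so the identity holds for all $f\in\tL$. Injectivity then shows that $\tP$ is a representation.
\end{proof}

\begin{proposition}\label{prop:commute}
For all $a\in\Br$, the restriction of $\tP(a)$ to $\Lambda$ equals $\Psi(a)$.
\end{proposition}

\begin{proof}
For $a\in\Ar$, combine \cite[Theorem 1.1]{N} with Proposition \ref{prop:extend}. For $f\in\Lambda$, we have $g_+(z)\tau(z)^{-1}f=\kappa z^r\big(f+z(p_{-1}-t_1)f+\dots\big)$ near $z=0$. Therefore:
\begin{align*}
\tP(H_{1,-r-1})f&=\Psi(H_{1,-r-1})f-\kappa(p_{-1}-t_1)f\\
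\tP(P_{0,-1})f&=\Psi(P_{0,-1})f-q(p_{-1}-t_1)f
\end{align*}
The two extra terms cancel in the combination \eqref{eqn:g}.
\end{proof}

\subsection{}\label{sub:symbols}
To show that there are no other symmetries, we pass to a commutative limit. Let $O\subset\BF$ be the local ring of $\BQ[q_1+q_2,q,\kappa]$ at the point $q_1=q_2=1$, $\kappa=(-1)^r$. Note that $M_k/M$ is a unit of $O$, with residue $k^2$. Let $\CW$ be the algebra of series:
$$
w=\sum_{\lambda,\mu}w_{\lambda\mu}\,p_\lambda t_\mu,\qquad w_{\lambda\mu}\in O
$$
Here $\lambda,\mu$ are finite multisets of non-zero integers, $p_\lambda$ and $t_\mu$ are the corresponding monomials, and finitely many $\lambda$ occur for each $\mu$. By \eqref{eqn:integral}, every $\tP(P_v)$ lies in $\CW$.

Call a multiset positive if all its elements are positive. By induction on the length of $\mu$, the operator $w$ determines its coefficients, and $w|_\Lambda$ determines those with $\mu$ positive. The same induction shows that $w$ preserves $\Lambda$ if and only if the following collection vanishes:
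$$
\Omega(w)=\big(w_{\lambda\mu}\big)_{\mu\text{ positive},\ \lambda\text{ not positive}}
$$
For $a\in A$, we abbreviate $\Omega(\tP(a))$ to $\Omega(a)$.

The \underline{symbol} of $w$ is its reduction modulo the maximal ideal of $O$. Taking symbols is a homomorphism to the commutative ring $\BQ[p][[t]]$. It sends $[w,w']/M$ to the Poisson bracket of the two symbols, where $\{t_k,p_l\}=k^2\delta_{kl}$. For $j>0$, put:
$$
\alpha_j=-t_j,\quad\alpha_{-j}=\frac{p_j}j-t_{-j},\qquad\beta_j=\frac{p_{-j}}j-t_j,\quad\beta_{-j}=-t_{-j}
$$
The only non-zero brackets among these are $\{\alpha_j,\alpha_{-j}\}=-j$ and $\{\beta_j,\beta_{-j}\}=j$. Define:
$$
y_\infty=\exp\sum_{j\neq0}\alpha_jz^j,\qquad y_0=(-z)^r\exp\sum_{j\neq0}\beta_jz^j
$$
For $n\neq0$, let $I_{n,m}(y)=\frac1n\CT(z^my^n)$, where $\CT$ is the constant term in $z$. Let also $I_{0,m}(y_\infty)=\alpha_{-m}$ and $I_{0,m}(y_0)=\beta_{-m}$.

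\begin{lemma}\label{lem:symbol}
The symbol of $\tP(P_v)$ is $\gcd(v)\,e_v$, where $e_v=I_v(y_\infty)-I_v(y_0)$.
\end{lemma}

\begin{proof}
In degrees $0$ and $\pm1$, this is immediate from the definitions. Let $v=(n,m)$ and $v'=(n',m')$ with $nn'>0$, and write $\phi=z^my_\infty^n$, $\phi'=z^{m'}y_\infty^{n'}$. Since $\partial I_v/\partial\alpha_j=\CT(z^j\phi)$, we have:
$$
\{I_v,I_{v'}\}=-\CT(\phi\cdot z\partial_z\phi')=-\Big(m'-n'\frac{m+m'}{n+n'}\Big)\CT(\phi\phi')=-\det(v,v')I_{v+v'}
$$
The middle equality uses $\CT(z\partial_z(\phi\phi'))=0$. For $y_0$, the same calculation holds with the opposite sign. Hence $\{e_v,e_{v'}\}=-\det(v,v')e_{v+v'}$.

Now let $v''$ have degree $n''$ with $|n''|\geq2$. Choose $v$ such that $\det(v,v'')=\gcd(v'')$, with degree strictly between $0$ and $n''$. Then $v$ and $v'=v''-v$ are primitive, and \eqref{eqn:relation} applies to them. By induction on $|n''|$, it shows that the symbol of $\tP(P_{v''})$ is $-\{e_v,e_{v'}\}=\gcd(v'')e_{v''}$.
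\end{proof}

\begin{lemma}\label{lem:independent}
Set $t_k=0$ for all $k<0$. Then the elements $I_v(y_\infty)$ of the ring $\BQ[p_{>0}][[t_{>0}]]$ are algebraically independent.
\end{lemma}

\begin{proof}
By the Jacobian criterion, it suffices to show that their differentials are linearly independent at one point. Take the point where $p_1=1$ and all other variables vanish, so that $y_\infty=e^{1/z}$. A linear relation with coefficients $c_{n,m}$ says that $\sum c_{n,m}z^me^{n/z}$ is constant. Since $e^{1/z}$ is transcendental over $\BQ(z)$ and $(n,m)\neq(0,0)$, all $c_{n,m}$ vanish.
\end{proof}

If we further set $\beta_j=0$ for $j>0$, the $I_v(y_0)$ become constants. So the $e_v$ are also algebraically independent. We will combine this with an elementary observation:

\smallskip
\noindent $(*)$ If finitely many vectors with entries in $O$ are independent modulo the maximal ideal, then one of their maximal minors is a unit. They therefore remain independent over every $O$--algebra, and any $\BF$--linear combination of them with entries in $O$ has coefficients in $O$.
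\smallskip

Let $A_O$ be the $O$--span of the ordered monomials. By $(*)$, it equals $\tP^{-1}(\CW)$. So $A_O$ is a subalgebra of $A$, closed under $[\ ,\ ]/M$. Put $B_O=B\cap A_O$.

\subsection{}
Let $\CN\subset A_O$ be the $O$--span of the ordered monomials with the following property: if the factors of positive level have total level $\ell$ and total degree $n$, then $0\leq n<\ell$.

\begin{proposition}\label{prop:division}
We have $A_O=B_O+\CN$.
\end{proposition}

\begin{proof}
By definition, $B$ contains the generators of negative level. By \eqref{eqn:relation}, the commutator $[P_{j,1-jr},G]$ is a combination of $Q_{(j+1)(1,-r)}$ and $Q_{j(1,-r)}$ with non-zero coefficients, except that a term with index $0$ is replaced by a scalar. Induction in both directions from $0$ shows that $B$ contains all $Q_{j(1,-r)}$. Hence it contains all generators of level $0$.

Rescale $P_{n,-nr-1}$ by powers of $q$ to obtain elements $E_n$ with $[P_{1,-r},E_n]=ME_{n+1}$. By \eqref{eqn:relation}, we have:
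\begin{equation}\label{eqn:shift}
[P_{j,-jr},E_n]=M\lambda_jE_{n+j},\qquad\lambda_j\in O^\times
\end{equation}
The unit $\lambda_j$ does not depend on $n$, because $\operatorname{ad}P_{j,-jr}$ and $\operatorname{ad}P_{1,-r}$ commute. Up to a unit, $G=E_1-cE_0$ for some $c\in O^\times$. So $B$ contains $E_{n+1}-cE_n$ for all $n\in\BZ$. (This substitution has the form of the shift homomorphisms of \cite{FT}.)

For $\ell\geq1$, consider the surjection:
$$
\BF[x_1^{\pm1},\dots,x_\ell^{\pm1}]\longrightarrow A_\ell,\qquad x_1^{n_1}\cdots x_\ell^{n_\ell}\mapsto E_{n_1}\cdots E_{n_\ell}
$$
By \eqref{eqn:shift}, multiplication by $\sum_ix_i^j$ descends to $(M\lambda_j)^{-1}\operatorname{ad}P_{j,-jr}$. Thus symmetric Laurent polynomials over $O$ act on $A_\ell\cap A_O$. The polynomial $\theta=\prod_i(x_i-c)$ maps this module into $B_O$.

The highest and lowest homogeneous parts of $\theta$ are invertible, and have degrees $\ell$ and $0$. Division with remainder therefore makes any element of $A_\ell\cap A_O$ congruent, modulo the image of $\theta$, to a sum of elements of degrees $0,\dots,\ell-1$. To finish, multiply on the right by ordered monomials in the generators of level $\leq0$, which lie in $B_O$.
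\end{proof}

\begin{proposition}\label{prop:kernel}
We have $A_O=B_O\oplus\CN$. For any commutative $O$--algebra $R$, the kernel of $\Omega$ on $A_O\otimes_OR$ is $B_O\otimes_OR$.
\end{proposition}

\begin{proof}
Proposition \ref{prop:commute} gives $\Omega(B_O)=0$. By Proposition \ref{prop:division} and $(*)$, it suffices to show that $\Omega$ is injective on $\CN$ modulo the maximal ideal. So take $b\in\CN$ such that $\Omega(b)$ reduces to zero. Its symbol is a polynomial $\varphi$ in the variables:
$$
X_{n,\ell}=(-1)^{nr}e_{n,-nr-\ell}
$$
and we must prove that $\varphi=0$.

Set $t_k=0$ for $k<0$. By assumption, the symbol then lies in $\BQ[p_{>0}][[t_{>0}]]$. The elements $\beta_1,\beta_2,\dots$ are algebraically independent over this ring. With $\beta(z)=\sum_{j>0}\beta_jz^j$, the contribution of $y_0$ to $X_{n,\ell}$ is $-\sigma_{n,\ell}(\beta)$, where $\sigma_{n,\ell}$ is constant if $\ell\leq0$, and:
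$$
\sigma_{n,\ell}(\beta)=\sum_{i=1}^\ell\frac{n^{i-1}}{i!}\CT\big(z^{-\ell}\beta(z)^i\big)\qquad\text{if }\ell>0
$$
Lemma \ref{lem:independent} implies that the polynomial $\varphi(X-\sigma(\beta))$ does not depend on $\beta$. The translations which preserve a polynomial form a vector space. Hence $\varphi$ is a polynomial in the linear forms which vanish on all the vectors $\sigma(\beta)-\sigma(0)$.

The polynomials $\CT(z^{-\ell}\beta(z)^i)$ with $1\leq i\leq\ell$ are non-zero and have distinct bidegrees $(i,\ell)$, so they are linearly independent. Thus $\sum c_{n,\ell}X_{n,\ell}$ is one of these linear forms if and only if $\sum_nc_{n,\ell}n^i=0$ whenever $0\leq i<\ell$. Equivalently, $(x-1)^\ell$ divides $\sum_nc_{n,\ell}x^n$ for every $\ell>0$. So $\varphi$ lies in the image of the ring endomorphism $\vartheta$ which fixes the variables of level $\leq0$ and sends:
$$
X_{n,\ell}\mapsto\sum_{i=0}^\ell(-1)^i\binom\ell iX_{n+i,\ell}\qquad\text{for }\ell>0
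$$

Take the coefficient in $\varphi$ of a monomial in the variables of level $\leq0$, and then take its component of total level $\ell$. The result has the form $\vartheta(\varphi_0)$. Suppose that $\varphi_0\neq0$, with lowest degree $n_-$ and highest degree $n_+$. Then $\vartheta(\varphi_0)$ has non-zero components in degrees $n_-$ and $n_++\ell$. These cannot both lie in $[0,\ell)$, which contradicts $b\in\CN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
The commutation follows from Propositions \ref{prop:extend} and \ref{prop:commute}. If $\Phi(b)$ preserves the image of $\Gamma$, then $\tP(b)$ preserves $\Lambda$, because $\tG$ is injective. So $\Omega(b)=0$, and Proposition \ref{prop:kernel} with $R=\BF$ gives $b\in B$. For the last statement, lift $b$ to $g\in\Br$ and use the injectivity of $\Gamma$.
\end{proof}

\section{Arbitrary projective surfaces}\label{sec:surfaces}

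\subsection{}
Choose a Poincar\'e bundle $\CD$ on $J\times S$, trivial over a base point of $S$. It defines a map from $J$ to the derived stack of line bundles on $S$. The derived stack of slope stable sheaves with invariants $r,c_1$ maps to the same stack by the determinant \cite{STV}. Let $\CM$ be the fiber product. Its points are the oriented sheaves of \cite{Mo}.

There is a universal sheaf $\CU$ on $\CM\times S$, with $\det\CU=\CD$. The relative tangent complex of $\det:\CM\to J$ is the traceless part of $R\operatorname{Hom}(\CF,\CF)[1]$. So $\CM$ is quasi-smooth, and it is smooth wherever $\operatorname{Ext}^2(\CF,\CF)_0=0$. The classical truncation of $\CM_d$ is a quotient stack, and it is a $\mu_r$--gerbe over the quasiprojective moduli scheme $\CM^s_d$.

We write $K(-)$ for the Grothendieck group of coherent sheaves, and $K(\CM)=\prod_dK(\CM_d)$. These groups depend only on the classical truncation, and perfect complexes on the truncation act on them. They have proper push-forwards and quasi-smooth pull-backs, which satisfy base change and the projection formula \cite{Kh}. Let $\one\in K(\CM)$ be the class of the derived structure sheaf.

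The group $K(\CM_d)$ is graded by the \underline{weight} of $\mu_r$, and its weight $0$ part is $K(\CM^s_d)$. The sheaf $\CU$ has weight $1$. A choice of universal sheaves on the $\CM_d^s$ compatible with Hecke correspondences, as assumed in \cite{N}, differs from $\CU$ by a line bundle of weight $1$. Twisting by powers of this line bundle translates our statements into that setting.

\subsection{}
We now recall the Hecke correspondences of \cite{NW}, in the derived form of \cite{J}. Let $\CE$ be a perfect complex of amplitude $[-1,0]$. Its derived projectivization $\BP(\CE)$, which parametrizes line bundle quotients, is proper and quasi-smooth over the base. The Koszul complex shows that $\CO(k)$ pushes forward to:
\begin{equation}\label{eqn:serre}
\int z^k\wedge^\bullet(-\CE/z)
\end{equation}

Let $\fZ_1$ parametrize exact triangles $\CF'\to\CF\to x_*\CL$, where $\CF',\CF\in\CM$, $x\in S$ and $\CL$ is a line. Such modifications preserve slope stability. They also preserve determinants: $\det(x_*\CL)$ is pulled back from the smooth stack $B\mathbb G_m\times S\times S$, where it is trivialized outside codimension $2$. Let $p_-,p_+:\fZ_1\to\CM\times S$ record $(\CF,x)$ and $(\CF',x)$, respectively.

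By adjunction, a triangle is equivalent to a nowhere zero map $\CF|_x\to\CL$. It is also equivalent to a nowhere zero map $\CL\otimes\omega_S[1]\to\CF'|_x$. All restrictions here are derived. Thus $p_-$ is the projectivization of $\CU$, with $\CO(1)=\CL$. Likewise, $p_+$ is the projectivization of $\CU^\vee\otimes\omega_S[1]$, with $\CO(1)=\CL^{-1}$.

Let $\fZ_2^\bullet$ parametrize a point $(\CF',x)$, two nowhere zero maps:
$$
\CL_2\otimes\omega_S[1]\xrightarrow{\ i\ }\CF'|_x\xrightarrow{\ j\ }\CL_1
$$
and a null-homotopy of $j\circ i$. These data give a flag $\CF''\subset\CF'\subset\CF$. Let $\pi_-,\pi_+:\fZ_2^\bullet\to\fZ_1$ forget $\CF''$ and $\CF$, respectively. They are the projectivizations of $\operatorname{cofib}(i)$ and $\operatorname{fib}(j)^\vee\otimes\omega_S[1]$, both of which have amplitude $[-1,0]$.

Put $\varepsilon=q^{1-r}/\kappa$, and define endomorphisms of $K(\CM\times S)$ by:
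\begin{align*}
\Phi(H_{n,m})&=p_{-*}\,\CL^{d_n}\,\pi_{-*}\pi_+^*\,\CL^{d_{n-1}}\cdots\pi_{-*}\pi_+^*\,\CL^{d_1}\,p_+^*\\
\Phi(H_{-n,m})&=\varepsilon^n\,p_{+*}\,\CL^{d_1-r}\,\pi_{+*}\pi_-^*\,\CL^{d_2-r}\cdots\pi_{+*}\pi_-^*\,\CL^{d_n-r}\,p_-^*
\end{align*}
together with $\Phi(P_{0,k})=\psi^k(\CU)$ and $\Phi(P_{0,-k})=-q^k\psi^{-k}(\CU)$. The sign of $\varepsilon$ is chosen to match the integral formulas of \cite{N}. The maps $K(\CM)\to K(\CM\times S)$ used there are obtained by precomposing with pull-back, and their product corresponds to the composition of our endomorphisms.

\subsection{}\label{sub:fock}
For a smooth projective variety $X$, let $\Lambda(X)=\bigoplus_kK_{\fS(k)}(S^k\times X)$ and:
$$
\tL(X)=\bigoplus_{j\geq0}\Big(\bigoplus_{\mathbf k\in(\BZ\setminus0)^j}K(S^j\times X)\Big)_{\fS(j)}
$$
We write elements of the latter as sums of symbols $\langle\mathbf k|\gamma\rangle$, and call $j$ the length of the symbol.

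Regard $p_k$ as the virtual character of $\fS(k)$ which equals $k$ on $k$--cycles and vanishes elsewhere. If all $k_i$ are positive, let $\Delta_{\mathbf k}:S^j\to S^{k_1+\dots+k_j}$ be the partial diagonal, and send:
$$
\langle\mathbf k|\gamma\rangle\mapsto\operatorname{Ind}\big(p_{k_1}\boxtimes\dots\boxtimes p_{k_j}\otimes\Delta_{\mathbf k*}\gamma\big)
$$
This identifies the span of the positive symbols with $\Lambda(X)$. Indeed, by \cite{V}, taking traces on fixed loci identifies the complexified equivariant $K$--theory of a finite group action with the invariants in the sum of the $K$--groups of the fixed loci. The class above contributes only to cycle type $\mathbf k$. There it gives the symmetrization of $\gamma$ times an invertible class.

Let $x$ denote the point of the distinguished factor $S$ in $\tL(S\times X)$, and define:
\begin{align*}
p_k\langle\mathbf k|\gamma\rangle&=\big\langle\mathbf k,k\,\big|\,\gamma\cdot\CO_{\{x_{j+1}=x\}}\big\rangle\\
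t_k\langle\mathbf k|\gamma\rangle&=\frac{M_k}M\sum_{i:\,k_i=k}\big\langle\mathbf k\setminus k_i\,\big|\,\gamma|_{x_i=x}\big\rangle
\end{align*}
These satisfy the same commutation relations as on the plane, because $\CO_\Delta|_\Delta=M$. By \cite[Proposition 3.14]{N}, for $k>0$ the operators $p_k$ and $kt_k$ restrict on $\Lambda(S\times X)$ to the induction and restriction operators of that paper. The operators $\Psi$ are given in terms of them by the same series as on the plane.

Classes of non-zero rank are invertible in $R=K(S\times J)$. So there is a homomorphism $O\to R$ with $q_1+q_2\mapsto\Omega^1_S$, $q\mapsto\omega_S$ and $\kappa\mapsto(-1)^r\CD^{-1}$. Set:
$$
A_S=A_O\otimes_OR,\qquad B_S=B_O\otimes_OR
$$
Each element of $\tL(S\times J)$ is killed by all but finitely many $t_\mu$. Hence $\CW$ acts on $\tL(S\times J)$, and $A_S$ acts through $\tP$.

For a family of sheaves $\CF$ on $S$ and $f=\langle\mathbf k|\gamma\rangle$, let:
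$$
f[\CF]=\pi_*\Big(\gamma\cdot\prod_i\psi^{k_i}(\CF_i)\Big)
$$
where $\pi$ forgets $S^j$. Pulling back coefficients from $J$ by the determinant, we obtain:
$$
\tG_S:\tL(X\times J)\to K(\CM\times X),\qquad f\mapsto f[\CU]\cdot\one
$$
Its values are the \underline{universal classes}. On $\Lambda(X)$ it agrees with \eqref{eqn:gamma s}, by Frobenius reciprocity and the identity $(p_k\otimes\CU^{\otimes k})^{\fS(k)}=\psi^k(\CU)$. By ``$\Gamma_S$ with coefficients in $R$'' we mean the restriction of $\tG_S$ to $\Lambda(S\times J)$.

\begin{definition}\label{def:operator}
An \underline{operator} $\Gamma'$ is a collection of linear maps:
$$
\Lambda(S^j)\to K(\CM\times S^j),\qquad j\geq0
$$
which send the $k$--th summand to weight $k$. They must commute with multiplication by $K(S^j)$, and with pull-back and push-forward along projections, permutations and diagonals. We say that $\Gamma'$ commutes with $\Ar$ if $\Phi(a)\Gamma'=\Gamma'\Psi(a)$ for each generator $a$, acting through any one of the factors of $S^j$.
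\end{definition}

For example, one obtains an operator by replacing $\CU_1\otimes\dots\otimes\CU_k$ in \eqref{eqn:gamma s} with arbitrary $\fS(k)$--equivariant classes of weight $k$. Extra factors of $S$ play no role in the following calculation, so we omit them.

\begin{proposition}\label{prop:surface integral}
We have $\Phi(H_{n,m})\tG_S=\tG_S\tP(H_{n,m})$ on $\tL(S\times J)$, for all $(n,m)\neq(0,0)$.
\end{proposition}

\begin{proof}
This is the calculation of \cite{NW}, carried out on the derived correspondences. The case $n=0$ is clear. The Adams--Riemann--Roch theorem gives $\psi^k(\CO_\Delta)=\Delta_*(M_k/M)$. Therefore:
\begin{equation}\label{eqn:plethysm}
f[\CF\pm x_*\CL]=\big(\tau(\CL)^{\pm1}f\big)[\CF]
\end{equation}
Let $\rho$ be a Laurent polynomial whose coefficients are pulled back from the target of the map in question. By \eqref{eqn:serre} and the identity $\wedge^\bullet(qz\,\CU^\vee)=\kappa(qz)^r\wedge^\bullet(\CU/qz)$, we have:
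\begin{align*}
p_{-*}\rho(\CL)&=\int\rho(z)g_+(z), & \varepsilon\,p_{+*}\frac{\rho(\CL)}{\CL^r}&=\int\rho(z)g_-(z),\\
\pi_{-*}\rho(\CL_1)&=\int\frac{\rho(z)g_+(z)}{1-q\CL_2/z}, & \varepsilon\,\pi_{+*}\frac{\rho(\CL_2)}{\CL_2^r}&=\int\frac{\rho(z)g_-(z)}{1-qz/\CL_1}
\end{align*}
In the first row, $g_\pm$ is evaluated on the remaining sheaf. In the second row, it is evaluated on the middle sheaf.

Apply these formulas successively in the definition of $\Phi(H_{\pm n,m})$, and express each intermediate sheaf through the final one. By \eqref{eqn:plethysm}, this replaces $f$ with $\prod_i\tau(z_i)^{\mp1}f$. Subtracting $Mz_j$ from the argument of $g_+(z_i)$ multiplies it by $\zeta(z_j/z_i)^{-1}$. Adding $Mz_i$ to the argument of $g_-(z_j)$ has the same effect. The result is \eqref{eqn:integral}.
\end{proof}

It follows that $A_S$ acts on universal classes through $\Phi$.

\begin{proposition}\label{prop:injective}
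The map $\tG_S$ is injective on $\tL(S\times J)$. Moreover, there exists $d_0$ such that $\eta\mapsto\det^*(\eta)\cdot\one$ is an injection $K(J)\to K(\CM_{d_0})$.
\end{proposition}

\begin{proof}
For large $d_0$, there is a slope stable vector bundle $F\in\CM_{d_0}$ by \cite{LQ}. By generic smoothness \cite{GL}, we may assume that $\operatorname{Ext}^2(F,F)_0=0$. Serre duality gives the same vanishing for all finite colength subsheaves of $F$, and for their twists by line bundles. Families of such sheaves map to the smooth locus of $\CM$, so $K$--classes can be pulled back to them.

Let $\mathcal P$ be the normalized Poincar\'e bundle on $J^0\times S$, where $J^0=\operatorname{Pic}^0(S)$. The family $F\otimes\mathcal P$ gives a map $J^0\to\CM_{d_0}$. Its composition with $\det$ is finite, flat and surjective, so pull-back along this composition is injective. This proves the second claim.

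Now suppose that $\tG_Sf=0$ and $f\neq0$. Let $j$ be the greatest length occurring in $f$. Write the part of length $j$ as $\sum\langle\mathbf k|\gamma_{\mathbf k}\rangle$, with $(\gamma_{\mathbf k})$ invariant under $\fS(j)$.

Fix $N>j$, and consider the sheaves $F\otimes\prod_i\mathfrak m_{x_i}^N$ for distinct points $x_1,\dots,x_j$. By resolving rational maps to a Quot scheme and to Grassmannians, we obtain a smooth projective variety $V$, with a birational morphism $V\to S^j$, over which:
\begin{itemize}
\item these sheaves extend to a family $\CF\subset F$ with flat quotient;
\item each ordinary restriction $x_i^*\CF$ has a locally free quotient $\mathcal Q_i$ of rank $r(N+1)$.
\end{itemize}
Let $V'=\BP(\mathcal Q_1)\times_V\dots\times_V\BP(\mathcal Q_j)$, with tautological quotients $\CL_i$. The map $\CF\to\bigoplus x_{i*}\CL_i$ fails to be surjective only where one of its components is a linear combination of the others at the same point. This locus has codimension $>N-j$ in every fiber over $V$.

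On its complement, let $\CF_I$ be the kernel of $\CF\to\bigoplus_{i\in I}x_{i*}\CL_i$, for $I\subset\{1,\dots,j\}$. Put $\CL_i'=\CL_i\otimes x_i^*\mathcal P$. Terms of length $<j$ cancel in the following alternating sum, and we obtain:
$$
0=\sum_I(-1)^{|I|}f[\CF_I\otimes\mathcal P]=j!\sum_{\mathbf k}\gamma'_{\mathbf k}\prod_i(\CL'_i)^{k_i}
$$
Here $\gamma'_{\mathbf k}$ is $\gamma_{\mathbf k}$ times the invertible class $\prod_ix_i^*(M_{k_i}/M)$.

The Chern character of the right-hand side therefore vanishes on $S\times J^0\times V'$ in codimensions $\leq N-j$. In this range, the classes $h_i=c_1(\CL'_i)$ satisfy no relation over the rational Chow ring of $S\times J^0\times V$. That ring contains the rational Chow ring of $S\times J\times S^j$. Letting $N\to\infty$, we conclude that the formal power series $\sum_{\mathbf k}\operatorname{ch}(\gamma'_{\mathbf k})e^{k_1h_1+\dots+k_jh_j}$ is zero. Distinct exponentials are linearly independent, so all $\gamma_{\mathbf k}$ vanish. This contradicts the choice of $j$.
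\end{proof}

\subsection{}
We turn to uniqueness. Call $v=(v_d)\in K(\CM)$ a \underline{Whittaker vector} if it has weight $0$ and satisfies:
\begin{equation}\label{eqn:whittaker}
p_{-*}\big(\CL^m\cdot p_+^*v_{d+1}\big)=\Sym^m(\CU)\cdot v_d\quad\text{in }K(\CM_d\times S)
\end{equation}
for all $d$ and all $0\leq m\leq r+1$. By \eqref{eqn:serre}, and because $p_\pm$ are maps over $J$, each $\det^*(\eta)\cdot\one$ is a Whittaker vector. We will show that there are no others.

For an integer $\nu$, let $Y_d=Y_d(\nu)$ be the derived stack of pairs:
$$
\CF\in\CM_d,\qquad s:\CO(-\nu)^{\oplus(r+1)}\to\CF
$$
such that $H^2(\CF(\nu))=0$ and the cokernel of $s$ has finite length. It is open in the total space of $R\Gamma(\CF(\nu))^{\oplus(r+1)}$, taken over the locus where this complex has amplitude $[0,1]$. So $Y_d\to\CM_d$ is quasi-smooth, and we write $v_d|_{Y_d}$ for the pull-back. Since $s\neq0$, the truncation of $Y_d$ is an algebraic space of finite type.

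The kernel of $s$ is reflexive of rank one, hence a line bundle. Comparing Chern classes gives:
\begin{equation}\label{eqn:length}
\operatorname{length}(\operatorname{Coker}s)=c_1(\CF(\nu))^2-c_2(\CF(\nu))=D-d
\end{equation}
for an integer $D=D(\nu)$ independent of $d$. In particular, $Y_d$ is empty if $d>D$.

\begin{lemma}\label{lem:top}
For $\nu\gg0$, the pull-back $K(J)\to K(Y_D)$ is surjective.
\end{lemma}

\begin{proof}
On $Y_D$ the map $s$ is surjective. In any derived family, its homotopy fiber restricts to a line bundle over each geometric point, so it is a line bundle. Taking determinants identifies it with $\CD^{-1}(-(r+1)\nu)$.

Conversely, a map from this line bundle to $\CO(-\nu)^{\oplus(r+1)}$ determines $(\CF,s)$ by taking the cone. The remaining conditions on $\CF$ are open. Thus $Y_D$ is open in the total space of $R\Gamma(S,\CD(r\nu))^{\oplus(r+1)}$ over $J$. For large $\nu$ this is a vector bundle, and the claim follows from homotopy invariance and localization.
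\end{proof}

\begin{lemma}\label{lem:descend}
Let $v$ be a Whittaker vector and $d<D$. If $v_{d+1}|_{Y_{d+1}}=0$, then $v_d|_{Y_d}=0$.
\end{lemma}

\begin{proof}
Let $Z'\to Y_d\times S$ be the base change of $p_-$. Composing $s$ with $\CF\to x_*\CL$ gives a section of $\CL(\nu)^{\oplus(r+1)}$ on $Z'$. Let $Z\subset Z'$ be its derived zero locus.

A null-homotopy of this section is the same as a lift of $s$ to $\CF'$. Neither of the two open conditions defining $Y_d$ changes when we pass between $\CF$ and $\CF'$. Therefore:
$$
Z=\fZ_1\times_{\CM_{d+1}}Y_{d+1}
$$
and the pull-back of $v_{d+1}$ to $Z$ vanishes. This pull-back may also be computed along the quasi-smooth maps $Z\to Z'\to\fZ_1\to\CM_{d+1}$. Pushing forward to $Z'$ by the Koszul formula, and multiplying by $\CL(\nu)^{r+1}$, we obtain:
$$
\big(\CL(\nu)-1\big)^{r+1}\cdot p_+^*v_{d+1}\big|_{Z'}=0
$$
Now push forward to $Y_d\times S$ using base change and \eqref{eqn:whittaker}, and then push forward to $Y_d$. This gives $\xi\cdot v_d|_{Y_d}=0$, where:
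$$
\xi=\sum_{m=0}^{r+1}(-1)^{r+1-m}\binom{r+1}mR\Gamma\big(S,\Sym^m(\CU(\nu))\big)
$$

The rank of $\xi$ at $(\CF,s)$ is the Euler characteristic of $(\CL(\nu)-1)^{r+1}$ on $\BP_S(\CF)$, which has virtual dimension $r+1$. By Riemann--Roch, it equals:
$$
\deg\big(c_1(\CL(\nu))^{r+1}\cap[\BP_S(\CF)]^{\mathrm{vir}}\big)=c_1(\CF(\nu))^2-c_2(\CF(\nu))
$$
By \eqref{eqn:length}, this is $D-d>0$. The group $K(Y_d)$ has a finite filtration by dimension of support, and $\xi$ acts on each graded piece by its rank. So multiplication by $\xi$ is invertible, and $v_d|_{Y_d}=0$.
\end{proof}

\begin{lemma}\label{lem:detect}
Fix $d$. For $\nu\gg0$, the pull-back $K(\CM_d)\to K(Y_d)$ is injective on classes of weight $0$.
\end{lemma}

\begin{proof}
Take $N>\dim\CM^s_d$. By boundedness, for large $\nu$ and all $\CF\in\CM_d$, the sheaf $\CF(\nu)$ has no higher cohomology, and its sections surject onto the sum of its fibers at any $N$ distinct points. Then $Y_d$ is open in a vector bundle $E$ over $\CM_d$.

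Given $\CF$, choose $2N$ ample curves along which $\CF$ is locally free, no three of which have a common point. If the cokernel of $s$ does not have finite length, its support meets each of these curves. So $s$ drops rank at $N$ distinct points of their union. For an $r\times(r+1)$ matrix, dropping rank has codimension $2$. These $N$ conditions are independent, while the points vary in dimension $N$. Hence $E\setminus Y_d$ has codimension $\geq N$ in each fiber.

A separated Deligne--Mumford quotient stack with quasiprojective coarse space has a finite flat cover by a quasiprojective scheme \cite[Theorem 2.1]{KV}. Let $V$ be such a cover of the truncation of $\CM_d$, and let $Y_V\subset E_V$ be the base changes. It suffices to show that the composition:
$$
K(\CM^s_d)\to K(V)\xrightarrow{\sim}K(E_V)\to K(Y_V)
$$
is injective. The first map is injective by the projection formula, because $V\to\CM^s_d$ is finite, flat and surjective. The kernel of the last map is spanned by sheaves supported on $E_V\setminus Y_V$, which has dimension $<\operatorname{rank}E$. The Chow groups of $E_V$ vanish in these dimensions, and they surject onto the graded pieces of the support filtration \cite[Theorem 3.3, Example 15.1.5]{Fu}. So the kernel is zero.
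\end{proof}

\begin{proposition}\label{prop:unique}
Every Whittaker vector equals $\det^*(\eta)\cdot\one$ for a unique $\eta\in K(J)$.
\end{proposition}

\begin{proof}
Let $v$ be a Whittaker vector. For each large $\nu$, Lemma \ref{lem:top} gives $\eta_\nu\in K(J)$ such that the Whittaker vector $v-\det^*(\eta_\nu)\cdot\one$ vanishes on $Y_D$. By Lemma \ref{lem:descend}, it vanishes on every $Y_d$. By Lemma \ref{lem:detect}, for each fixed $d$ we have $v_d=\det^*(\eta_\nu)\cdot\one$ on $\CM_d$ as soon as $\nu$ is large enough.

Apply this to the integer $d_0$ of Proposition \ref{prop:injective}. It shows that $\eta_\nu$ is eventually constant, and that its limit $\eta$ is determined by $v$. This class works for all $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
(a) Let $a$ be $G$ or a generator of $\Ar$. By Proposition \ref{prop:commute}, the series $\tP(a)$ and $\Psi(a)$ differ only by terms which contain some $t_k$ with $k<0$. Such terms kill $\Lambda(S\times J)$. Now apply Proposition \ref{prop:surface integral}.

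(b) The operators $\det^*(\eta)\cdot\Gamma_S$ commute with $\Ar$ by (a), since all the correspondences lie over $J$. Conversely, suppose that $\Gamma'$ commutes with $\Ar$, and let $v=\Gamma'(1)$.

A positive symbol $\langle\mathbf k|\gamma\rangle$ is obtained from $1$ by applying $p_{k_1},\dots,p_{k_j}$ through $j$ auxiliary factors of $S$, multiplying by $\gamma$, and pushing forward. Hence commutation with the $P_{0,k}$ for $k>0$ forces:
$$
\Gamma'(f)=f[\CU]\cdot v\qquad\text{for all }f
$$
For $m\geq0$, the element $\Psi(H_{1,m})1$ is the $m$--th complete symmetric function. So commutation with $H_{1,0},\dots,H_{1,r+1}$ gives \eqref{eqn:whittaker}. Proposition \ref{prop:unique} now yields $\Gamma'=\det^*(\eta)\cdot\Gamma_S$ for a unique $\eta$.

(c) Injectivity is part of Proposition \ref{prop:injective}. Let $b\in A_S$ and $w=\tP(b)$. By Propositions \ref{prop:surface integral} and \ref{prop:injective}, $\Phi(b)$ preserves the image of $\Gamma_S$ if and only if $w$ preserves $\Lambda(S\times J)$. The terms of $w$ not recorded by $\Omega(w)$ always preserve this subspace.

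Suppose that $\Omega(w)\neq0$, and choose $\mu$ of minimal length among those which occur in it. The terms recorded by $\Omega(w)$ send $\langle\mu|1\rangle$ to a unit times:
$$
\sum_{\lambda\text{ not positive}}w_{\lambda\mu}\,p_\lambda1=\sum_{\lambda\text{ not positive}}\big\langle\lambda\,\big|\,\Delta_*w_{\lambda\mu}\big\rangle
$$
where $\Delta$ is the small diagonal. Since $\Delta_*$ has a left inverse, this element does not lie in $\Lambda(S\times J)$. So $w$ preserves $\Lambda(S\times J)$ if and only if $\Omega(w)=0$. By Proposition \ref{prop:kernel}, this is equivalent to $b\in B_S$.
\end{proof}

\end{document}
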